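\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Approximating Bottleneck Non-crossing Matchings\\ within a Factor of $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairing up a planar point set by disjoint segments, so that the longest segment is as short as possible, is NP-hard. We give a $5/2$-approximation algorithm. The previous ratio, from 2012, was $2\sqrt{10}\approx 6.32$, with a refinement to about $5.40$. Our algorithm is compared only with the natural parity lower bound. In the $L_\infty$ and $L_1$ norms we determine the exact gap between that bound and the optimum: it is $2$.
\end{abstract}

\section{Introduction}

Let $P$ consist of $n$ points in the plane, with $n$ even and no three points collinear. We draw the pairs of a perfect matching $M$ of $P$ as straight segments, and write $bn(M)$ for the greatest length among them. The matching is \emph{non-crossing} if these segments are pairwise disjoint. The \emph{bottleneck non-crossing matching problem} asks for a non-crossing perfect matching with the smallest $bn(M)$. We study how well it can be approximated in polynomial time.

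\subsection{Related work}

When crossings are allowed, the problem is solvable in polynomial time, see Chang, Tang and Lee \cite{ctl} and Katz and Sharir \cite{ks}.

In \cite{ackt}, Abu-Affash, Carmi, Katz and Trabelsi proved that the non-crossing problem is NP-hard to approximate within any factor below $3\sqrt2/4$. Using a grid, they turned an arbitrary perfect matching into a non-crossing one while increasing the bottleneck by a factor of at most $2\sqrt{10}$, and they remarked that this can be lowered to $(1+\sqrt2)\sqrt5\approx5.40$. We know of no better ratio for perfect matchings. Abu-Affash, Biniaz, Carmi, Maheshwari and Smid \cite{abcms} reached the ratio $\sqrt2+\sqrt3\approx3.15$ by giving up perfection: their matching is only guaranteed to have $2n/5$ edges.

A second line of work concerns matchings in Delaunay graphs. Dillencourt \cite{dillencourt} showed that a Delaunay triangulation of an even set has a perfect matching, and Biniaz \cite{biniaz} gave a short proof by summing angles. For the $L_\infty$ Delaunay graph, \'Abrego et al.\ \cite{abrego} proved that there is even a Hamiltonian path. These results do not control the lengths of edges. The subgraph formed by short $L_\infty$ Delaunay edges was used as a planar spanner by Bandyapadhyay, Fomin and Inamdar \cite{bfi}.

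\subsection{The parity bound and our results}

Fix a norm, and join two points of $P$ when their distance is at most $t$. Let $\lambda$ be the least $t$ for which every component of this graph has even size. Every perfect matching $M$, crossing or not, has $bn(M)\ge\lambda$. We call $\lambda$ the \emph{parity bound}; it was used in \cite{abcms}.

We show that a non-crossing perfect matching $M$ can be found in $O(n^{3/2})$ time with
\begin{itemize}
\item $bn(M)\le 2\lambda$ in the $L_\infty$ and $L_1$ norms, where the constant $2$ is best possible (Theorem~\ref{thm:max});
\item $bn(M)\le \frac52\lambda$ in the Euclidean norm (Theorem~\ref{thm:euclid}).
\end{itemize}
In particular, forbidding crossings increases the Euclidean bottleneck by a factor of at most $5/2$. We do not claim that $5/2$ is optimal, and the exact threshold of approximability remains open.

We start from the short $L_\infty$ Delaunay edges and add a few chords near the places where the boundary of a face turns. Some chords cross, but only in ways that a single exchange repairs. We then verify Tutte's condition by an angle count in the spirit of \cite{dillencourt,biniaz}, with angles measured in whole quarter turns.

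\section{Structure of the short Delaunay graph}

We scale $P$ so that $\lambda$ is slightly less than $1$, in the $L_\infty$ or the Euclidean norm. We also perturb $P$ so that the numbers $|x(p)-x(q)|$ and $|y(p)-y(q)|$, over all pairs of points, are distinct and differ from $0$ and $1$. A small perturbation does not change which segments cross, and there are finitely many matchings, so our bounds pass to the limit. In an algorithm this is done symbolically \cite{em}.

All squares and rectangles are axis-parallel. A region is \emph{empty} if its interior contains no point of $P$. Two points are \emph{close} if their $L_\infty$ distance is less than $1$. A pair of points is \emph{clear} if its bounding box is empty. We abbreviate the four quadrants at a point by NE, NW, SW and SE.

\begin{lemma}\label{lem:plus}
If two clear segments cross, then the $x$-range of one contains the $x$-range of the other, and their $y$-ranges are nested the opposite way.
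\end{lemma}
\begin{proof}
Let $pq$ cross $cd$. The segment $pq$ passes through the box of $cd$. If it used two adjacent sides, the box of $pq$ would contain $c$ or $d$. So it uses opposite sides, say the left and the right one, and its $x$-range contains that of $cd$. As $c$ and $d$ are outside the box of $pq$, the $y$-ranges are nested as claimed.
\end{proof}

Let $B$ be the graph that joins two points when they lie on the boundary of an empty square of side at most $1$. Its edges are close and clear.

\begin{lemma}\label{lem:base}
The graph $B$ is plane. If a quadrant at $p$ contains a point close to $p$, then it contains an edge of $B$ at $p$. Close points lie in the same component, so all components of $B$ are even.
\end{lemma}
\begin{proof}
Suppose two edges cross, and call them wide and tall according to Lemma~\ref{lem:plus}. An empty square for the wide edge fits between the ends of the tall one, so the width of the former is at most the height of the latter. The reverse inequality holds by symmetry, and equality is excluded.

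Let $q$ be close to $p$. Grow a square with a corner at $p$ into the quadrant of $q$ until it hits a point $r$. Then $pr\in B$, and $\|r-q\|_\infty<\|p-q\|_\infty$. Induction on the distance finishes the proof.
\end{proof}

Faces are always taken within one component, and each face is traversed with the face on the left. A bounded face with three edges is a \emph{triangle}. Every other face, including the outer one, is a \emph{hole}. A \emph{corner} is the angle of a face between two consecutive edges of its boundary walk. Its \emph{weight} $w$ is the number of the four axis directions that it contains.

The weights around a vertex sum to $4$. Since the walk of a face makes one full turn, $\sum(2-w)=\pm4$ over its corners. A triangle of $B$ has weights $1,1,0$, because a vertex of weight $2$ would lie in the box of the other two.

For a directed edge $pq$, let $Q(p,q)$ be the unit square that contains the box of $pq$ and shares with it the box's vertex to the right of $pq$. For example, if $q$ is NE of $p$, then
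\[
Q(p,q)=[x(q)-1,\,x(q)]\times[y(p),\,y(p)+1].
\]

\begin{lemma}\label{lem:square}
If the face on the left of an edge $pq\in B$ is a hole, then $Q(p,q)$ is empty.
\end{lemma}
\begin{proof}
The squares of side at most $1$ with $p$ and $q$ on the boundary form a continuous family from $Q(q,p)$ to $Q(p,q)$: they shrink, then slide, then grow. Along the family, the part to the left of the line $pq$ only increases and the part to the right only decreases. Start at an empty member. If $Q(p,q)$ is not empty, we hit a first point $r$ on the way, and it is on the left. Then $pr,qr\in B$, and $pqr$ is a face.
\end{proof}

A corner of a hole is \emph{convex} if $w=1$, \emph{flat} if $w=2$, and \emph{reflex} if $w\ge3$. A convex corner is a \emph{bottom}, \emph{right}, \emph{top} or \emph{left} corner according to whether it contains the direction north, west, south or east. Consecutive convex corners follow this cyclic order. At a flat corner, the incoming and outgoing edges point into the same quadrant. All statements below may be rotated by $90^\circ$ or reflected.

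\begin{lemma}\label{lem:corner}
No corner of a hole has weight $0$. If $p,v,q$ are consecutive on the walk of a hole and the corner at $v$ is a bottom corner, then $1<x(q)-x(p)<2$, and the rectangle $(x(p),x(q))\times(y(v),y(v)+1)$ is empty.
\end{lemma}
\begin{proof}
Let $pv$ point SE, so that the square $(x(p),x(p)+1)\times(y(v),y(v)+1)$ is empty. If $w=0$, then $q$ is NW of $v$ and, as both edges are clear, NE of $p$. So $q$ lies in this square, which is impossible. If $w=1$, then $q$ is NE of $v$ and avoids the square, so $x(q)>x(p)+1$. The rectangle is the union of $Q(p,v)$ and $Q(v,q)$.
\end{proof}

A \emph{run} is a maximal sequence of consecutive convex corners of a hole. A hole with no reflex corner is \emph{round}; it has exactly four convex corners.

\section{Pockets}

Take a subwalk of a hole with at least two edges, and join its ends by a segment, called the \emph{lid}. If this bounds an empty simple polygon lying to the left of the subwalk, we call the polygon a \emph{pocket}. We now attach pockets to the runs, and obtain a graph $G$ by adding to $B$ some edges in each pocket.

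By Lemma~\ref{lem:corner}, the two edges of a convex corner span a triangular pocket, its \emph{ear}. We use the ear of every run of length $1$, and the ear of every corner in a run of length at least $3$ in a round hole. The lids of these ears are added to $G$.

\begin{lemma}\label{lem:two}
Let $p,a,b,q$ be consecutive on the walk of a hole, where $a,b$ form a run of length $2$. Then $pabq$ is a convex pocket, and $\|p-q\|_\infty<2$.
\end{lemma}
\begin{proof}
Let $a=(0,0)$ be a bottom corner and $b=(\alpha,\beta)$ a right corner. By Lemma~\ref{lem:corner},
\[
-1<x(p)<\alpha-1<x(q)<\alpha,\qquad 0<y(p)<1<y(q)<\beta+1,
\]
so the quadrilateral is convex and $\|p-q\|_\infty<2$. The rectangles $(x(p),\alpha)\times(0,1)$ and $(\alpha-1,\alpha)\times(0,y(q))$ are empty. Hence a point $z$ inside the quadrilateral is NE of $p$ and SW of $q$, with $x(z)-x(p)<1$ and $y(q)-y(z)<1$.

The corner at $p$ is not convex, so it contains the whole NE quadrant, and by Lemma~\ref{lem:base} the point $z$ is not close to $p$. Thus $y(z)>y(p)+1$, and symmetrically $x(z)<x(q)-1$. So $z$ is NW of the midpoint of $pq$, and is outside the quadrilateral after all.
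\end{proof}

For every run of length $2$ we use this pocket, and add $pb$, $aq$ and $pq$ to $G$.

It remains to treat three consecutive convex corners $l_0,b,u_0$ of a hole that is not round. In the \emph{standard position}, $b$ is a right corner. We write the walk as
\[
\ldots,l_2,l_1,l_0,b,u_0,u_1,u_2,\ldots
\]
and sweep leftwards with segments $l_iu_j$, called \emph{rungs}. The first rung is $l_0u_0$. In each step we advance one end of the rung, moving to whichever of $l_{i+1}$ and $u_{j+1}$ has the larger $x$-coordinate. As soon as we reach a reflex corner, we advance the other end once and stop. The end just advanced is the \emph{newer} end of the rung, and the other one is the \emph{older} end.

\begin{lemma}\label{lem:channel}
The sweep has the following properties.
\begin{enumerate}
\item[(i)] Every rung $l_iu_j$ has $|x(u_j)-x(l_i)|<1$ and $1<y(u_j)-y(l_i)<2$. Its newer end is to the left of its older end.
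\item[(ii)] When an end of $l_iu_j$ is advanced to a vertex $v$, the rectangle $(x(v),x(b))\times(y(l_i),y(u_j))$ is empty, and the corner at $v$ is not convex.
\item[(iii)] The sweep reaches both $l_1$ and $u_1$. Its last rung is the lid of a pocket that is triangulated by the rungs. In this pocket the edges $l_{i+1}l_i$ point SE and the edges $u_ju_{j+1}$ point SW.
\end{enumerate}
\end{lemma}
\begin{proof}
For the current rung $l_iu_j$, put $m=\min\{x(l_i),x(u_j)\}$. We maintain (i) and the emptiness of $(m,x(b))\times(y(l_i),y(u_j))$. Until a reflex corner is reached, we also maintain that $l_{i+1}$ is NW of $l_i$, that $u_{j+1}$ is SW of $u_j$, and that both have $x$-coordinate less than $m$. All this holds initially by Lemma~\ref{lem:corner}, which also gives $x(l_1),x(u_1)<x(b)-1$.

Suppose no reflex corner has been reached, and say $v=l_{i+1}$ has $x(v)\ge x(u_{j+1})$. The empty squares $Q(l_{i+1},l_i)$ and $Q(u_j,u_{j+1})$ together cover the strip $(x(v),m]\times(y(l_i),y(u_j))$, whose height is less than $2$. So the rectangle in (ii) is empty. It contains the triangle $vl_iu_j$, as $y(l_i)<y(v)<y(l_i)+1<y(u_j)$.

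If $v=u_{j+1}$, the triangles found so far tile an empty polygon bounded by a closed subwalk. No edge of $B$ enters it, since such an edge would split one of the corners. So this polygon is the hole, and the hole is round, contrary to assumption.

Hence $x(u_{j+1})<x(v)<x(u_j)$. Since $v$ avoids $Q(u_j,u_{j+1})$, we get $y(v)<y(u_j)-1$, and (i) holds for the new rung. If the corner at $v$ were convex, then $l_{i+2}$ would be NE of $v$ and close to it, so it would lie in the rectangle in (ii). If the corner is flat, the invariants are restored.

Finally, suppose the newer end $l_i$ is reflex, and let $v=u_{j+1}$. The corner at $l_i$ contains the whole NW quadrant, so no point of this quadrant is close to $l_i$. Together with $Q(u_j,u_{j+1})$, this shows that the rectangle in (ii) is empty. The point $v$ is NW of $l_i$ at horizontal distance less than $1$, so $y(v)>y(l_i)+1$, which gives (i). As before, the corner at $v$ is not convex.

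Every step glues an empty triangle to the left of the previous rung, and all the $l_i$ reached are lower than all the $u_j$ reached. This proves (iii).
\end{proof}

In particular, runs in a hole that is not round have length at most $3$. We call the pocket of Lemma~\ref{lem:channel} a \emph{channel}, and add all its rungs to $G$.

We add one more family of edges. By symmetry, assume that the sweep reaches $u_1,\ldots,u_r$ before $l_1$, with $r\ge1$. The points $u_0,\ldots,u_r,l_1,l_0$ appear in this angular order around $b$, so $b$ sees all of them within the channel. We join $b$ to $u_1,\ldots,u_r,l_1$. Now both $b$ and $l_0$ are adjacent to all of $u_0,\ldots,u_r,l_1$.

This completes the definition of $G$. Apart from the lids in Lemma~\ref{lem:two}, every edge of $G$ has one coordinate difference less than $2$ and the other less than $1$. So all edges have $L_\infty$ length less than $2$.

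\begin{lemma}\label{lem:disjoint}
No edge of $B$ enters a pocket. Any two of the pockets we use have no common directed edge of $B$ and have disjoint interiors, unless they are ears of consecutive corners of a round hole.
\end{lemma}
\begin{proof}
We begin with the directed edges. Every edge of an ear, or of a pocket from Lemma~\ref{lem:two}, is incident with a corner of its own run. A channel contains no convex corner outside its own run, even at its ends. So we only have to exclude an edge shared by the channels of two different runs, one preceding the edge and one following it.

Put the first channel in standard position, and let the edge be $u_ju_{j+1}$. Let $l$ be the other end of the rung when $u_{j+1}$ is reached. The second channel is in standard position rotated clockwise by $90^\circ$. Let $b'$ be its middle corner, and let $r$ be the other end of its rung when it reaches $u_j$. By Lemma~\ref{lem:channel}, the rectangles
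\[
(x(u_{j+1}),x(b))\times(y(l),y(u_j))
\quad\text{and}\quad
(x(u_{j+1}),x(r))\times(y(b'),y(u_j))
\]
are empty. Both $y(l)$ and $y(b')$ are less than $y(u_j)-1$. Both $b$ and $r$ are to the right of $u_{j+1}$, with $y$-coordinates in $(y(u_j)-1,y(u_j))$. Hence $x(r)\ge x(b)$ and $x(b)\ge x(r)$, so $r=b$. The corners in which the two channels meet this vertex both contain the direction west, so they are the same corner. It is convex, and therefore belongs to both runs, a contradiction.

Now let a segment between two points of $P$ meet the interior of a pocket $\Pi$ without crossing its subwalk. Follow the segment in both directions to the boundary of $\Pi$. We cannot arrive at the lid both times, so the segment starts strictly inside a corner between two edges of the subwalk. An edge of $B$ cannot do this. If the lid of another pocket does, then the subwalk of that pocket begins or ends with one of the two directed edges of this corner. Thus, for pockets with no common directed edge, neither boundary meets the other interior. They are not the same polygon either, so their interiors are disjoint.
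\end{proof}

\begin{lemma}\label{lem:uncross}
The graph $G$ has $O(n)$ edges. Any perfect matching of $G$ can be turned into a non-crossing perfect matching of $G$ in linear time.
\end{lemma}
\begin{proof}
The number of edges added in a pocket is linear in the length of its subwalk, so the first claim follows from Lemma~\ref{lem:disjoint}. By the same lemma, there are only three kinds of crossings.

The lids of consecutive ears cross, and can be replaced by two edges of $B$. In a pocket $pabq$, the edges $pb$ and $aq$ cross, and can be replaced by $pa$ and $bq$. In a channel, an edge at $b$ may cross a rung at $l_0$, and then $b$ and $l_0$ can exchange partners.

In each case the diagonals of a convex quadrilateral are replaced by two opposite sides. The new edges cross no other edge of the matching, since all crossings in that pocket involve the same two vertices.
\end{proof}

\section{Matchings in the maximum norm}

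We use Tutte's theorem \cite{tutte}: a graph has a perfect matching if and only if the removal of any vertex set $S$ leaves at most $|S|$ components of odd size.

Fix $S$, and consider a face of a plane graph. A \emph{gap} is a maximal sequence of consecutive corners of the face that lie at vertices of $S$. Its \emph{excess} is $1-\sum(w-1)$, summed over its corners. If the whole walk lies in $S$, we treat it as one gap of excess $-\sum(w-1)$. The excess of a face is the sum of the excesses of its gaps.

\begin{lemma}\label{lem:count}
Let $Y$ be a connected plane straight-line graph on at least two points of $P$, and let $S\subseteq V(Y)$. If every face of $Y$ is a triangle with weights $1,1,0$ or has excess at most $1$, then $Y-S$ has at most $|S|+1$ components.
\end{lemma}
\begin{proof}
Let $k(S)$ be the number of components. We may assume $\emptyset\ne S\ne V(Y)$. If a cycle of $Y-S$ separates $S$ into nonempty parts $S_1$ and $S_2$, then both parts satisfy the hypothesis, $k(S)=k(S_1)+k(S_2)-1$, and we use induction. So let $S$ lie in one face of $Y-S$.

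Let $e_i$ be the number of edges with exactly $i$ ends in $S$, and let $\mathcal F$ be the set of faces having a corner in $S$. The removal of $S$ merges these faces into one, so Euler's formula gives
\[
k(S)=2-|S|+e_1+e_2-|\mathcal F|.
\]
There are $e_1+2e_2$ corners in $S$, of total weight $4|S|$, and there are $e_1$ gaps that are not whole walks. The excesses $\varepsilon(F)$ of the faces therefore sum to $2e_1+2e_2-4|S|$, and
\[
2k(S)=2|S|+4+\sum_{F\in\mathcal F}(\varepsilon(F)-2).
\]
A triangle with weights $1,1,0$ has excess at most $2$, so no term of the sum is positive.

Consider the face that contains the direction west at the leftmost vertex of $S$. If it is such a triangle, its other two vertices lie further left, outside $S$, and its excess is $1$. Otherwise its excess is at most $1$ by hypothesis. So the sum is negative, and $k(S)<|S|+2$.
\end{proof}

A gap of a hole of $B$ is \emph{bad} if its excess is $1$. All corners of a bad gap are convex, and every other gap of a hole has excess at most $0$.

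\begin{lemma}\label{lem:chords}
For every $S\subseteq P$ there is a plane graph $Y$ with $B\subseteq Y\subseteq G$ in which every face, other than the triangles of $B$, has excess at most $1$.
\end{lemma}
\begin{proof}
We add only edges with both ends outside $S$, so the gaps do not change. There are three types of bad gaps.

(a) The gap is a single corner, or a whole run of length $2$. Then its two neighbors on the walk are adjacent in $G$, and we add this edge to $Y$. It cuts off a face of excess $1$.

(b) The gap has at least two corners and lies in a run of length at least $3$ in a round hole. A hole contains at most one such gap, as it has only four convex corners. We leave it alone.

(c) The gap has at least two corners and lies in the run $l_0,b,u_0$ of a channel. It contains $b$, and is the only bad gap in the channel. If some rung has both ends outside $S$, we add that rung, cutting off a face of excess at most $1$. Otherwise we will charge the gap to another gap.

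Suppose, then, that every rung has an end in $S$. Consider the rungs $l_iu_j$ with $i,j\ge1$, and say the first of them has newer end $l_1$. We claim that $l_1\notin S$. If $l_0\in S$, this holds because the gap is bad. If $l_0\notin S$, the gap is $b,u_0$, and the earlier rung $l_0u_1$ would have both ends outside $S$.

Among these rungs, take the last one whose newer end is outside $S$. Its older end $v$ is in $S$. If the corner at $v$ is reflex, the sweep stopped there, and we charge this corner. If it is flat, the sweep later advances from $v$ to a vertex $v'$, and $v'\in S$ by the choice of the rung. We then charge the directed edge of the walk between $v$ and $v'$. Both its corners are non-convex and lie in $S$.

By Lemma~\ref{lem:disjoint}, a directed edge is charged at most once and a reflex corner at most twice. We show that a corner of weight $3$ is charged at most once. Suppose a channel in standard position stops at such a corner $l_i$. The edge arriving at $l_i$ points NE, so a second channel stopping there is in standard position rotated by $180^\circ$. Let the last steps of the two sweeps go from $u$ to $t$ and from $u'$ to $t'$. Then $y(t)<y(u)$ and $y(t')<y(u')$. Also, $t$ is NW and $t'$ is NE of $l_i$, both at horizontal distance less than $1$. Since $x(b)>x(l_i)+1$, Lemma~\ref{lem:channel}(ii) gives $y(t')>y(u)$. Symmetrically $y(t)>y(u')$, a contradiction.

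Consider a sequence of consecutive corners in $S$, of which $s\ge1$ are non-convex. It contains at most $s-1$ charged edges, and each of its reflex corners is charged at most $w-2$ times. So
\begin{equation}\label{eq:capacity}
\text{the number of charges it receives is at most }\textstyle\sum(w-1)-1.
\end{equation}
Thus the excess of a charged gap is at most minus the number of its charges. Each charge stays in the face of $Y$ where it originates. Consequently, what remains of a hole after the cuts has excess at most $0$, or at most $1$ if it contains a gap of type (b).

The added edges do not cross. Two of them come from the same run only in type (a), where they cut off non-consecutive corners. All other pairs are covered by Lemma~\ref{lem:disjoint}.
\end{proof}

\begin{theorem}\label{thm:max}
In the $L_\infty$ and $L_1$ norms, $P$ has a non-crossing perfect matching $M$ with $bn(M)\le2\lambda$. The constant $2$ cannot be decreased.
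\end{theorem}
\begin{proof}
The two norms differ by a rotation and a scaling, so consider $L_\infty$. Given $S$, take $Y$ from Lemma~\ref{lem:chords}. For each component $C$ of $Y$, Lemma~\ref{lem:count} shows that $C-S$ has at most $|S\cap C|+1$ components. Since $|C|$ is even, the number of odd ones has the parity of $|S\cap C|$, and is therefore at most $|S\cap C|$. Adding edges does not increase the number of odd components, so $G$ satisfies Tutte's condition. Lemma~\ref{lem:uncross} now gives the matching.

The points $(0,0)$, $(1,1)$, $(-1,1)$, $(1,-1+\delta)$ have $\lambda\le1$ for small $\delta>0$. Any perfect matching pairs two of the last three, at distance at least $2-\delta$.
\end{proof}

\section{Finding a Euclidean matching}

From now on, $\lambda$ is the Euclidean parity bound. The graph $G$ already gives the ratio $2\sqrt2$. Its only edges longer than $\sqrt5$ are lids from Lemma~\ref{lem:two}, and we now remove the longest of these.

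In the notation of that lemma, call the run $a,b$ and the edge $ab$ \emph{broad} if $|pq|>5/2$. The coordinate differences of $pq$ are less than $1+\alpha$ and $1+\beta$, where $\alpha,\beta<1$. It follows that both differences exceed $3/2$, and that
\begin{equation}\label{eq:broad}
\alpha>1/2,\qquad \beta>1/2,\qquad \alpha+\beta>3/2.
\end{equation}
In particular $|ab|>1$. Two broad edges of a triangle of $B$ must meet at its corner of weight $0$. Otherwise they would point in opposite directions along one axis, and the ends of the third edge would not be close.

We obtain $G'$ from $G$ as follows. For every broad run we remove $pq$. If the face on the other side of $ab$ is a triangle $abz$ with weight $0$ at $b$, we also remove $pb$ and add $zq$. The case of weight $0$ at $a$ is symmetric.

\begin{lemma}\label{lem:uncross2}
All edges of $G'$ have length at most $5/2$, and Lemma~\ref{lem:uncross} holds for $G'$.
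\end{lemma}
\begin{proof}
Consider a new edge $zq$. The point $z$ is SE of $a$ and SW of $b$, and $x(q)>x(p)+3/2>x(a)$. So both $z$ and $q$ lie horizontally between $a$ and $b$, and the quadrilateral $azbq$ is convex. Hence $|zq|<\sqrt5$, and $zq$ runs inside the triangle and the pocket.

If $zb$ is not broad, $zq$ crosses only $ab$. If $zb$ is broad, with pocket $p'zbq'$, there is also a new edge $aq'$, which crosses $zb$ and $zq$. In either case, every crossing here involves an edge at $a$ and an edge at $z$. These two vertices are both adjacent to $b$ and $q$, and to $q'$ if it is defined. So they can exchange partners, as in Lemma~\ref{lem:uncross}.
\end{proof}

\begin{lemma}\label{lem:perfect2}
The graph $G'$ has a perfect matching.
\end{lemma}
\begin{proof}
Fix $S$. As in Theorem~\ref{thm:max}, it is enough to find a plane spanning subgraph $Y\subseteq G'$ whose components are even and satisfy the hypothesis of Lemma~\ref{lem:count}. We modify the construction of Lemma~\ref{lem:chords}.

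Up to symmetry, the bad gaps that have lost their edge are the following: a whole broad run $a,b$, and the single corner $a$ when $pb$ was removed. For each of them we \emph{delete} the broad edge $ab$ from $B$. In both cases $a\in S$ and $p\notin S$. If $b\in S$, then $q\notin S$.

\smallskip
\emph{Deleted edges with a triangle $abz$ on the other side.} Suppose first that $ab$ is the only deleted edge of the triangle. The walk becomes $p,a,z,b,q$.
\begin{itemize}
\item If the weight $0$ was at $z$, the new weights at $a,z,b$ are $2,0,2$. Both $a$ and $b$ are in $S$, so the new gaps have excess $0$.
\item If the weight $0$ was at $b$, the new weights are $2,1,1$. The gap containing $a$ has excess $0$. The only other possible gap is $b$ alone, with $z,q\notin S$, and we cut it off by adding $zq$.
\end{itemize}
The case of weight $0$ at $a$ is symmetric. If both $ab$ and $zb$ are deleted, the new corners at $a$, $z$ and $b$ all have weight $2$, and the new gaps have excess at most $0$.

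\smallskip
\emph{Deleted edges with a hole on the other side.} Here $a,b\in S$. The convex corners at $a$ and $b$ merge into the corners on the other side, and each adds an \emph{extra unit} to the weight. Such deletions cut the gaps on the other side into \emph{pieces}. Each piece becomes a gap, with one extra unit at each end where it was cut, so no piece is bad. If a piece contains a non-convex corner of $B$, then by \eqref{eq:capacity} it can take its usual charges and one further charge for each extra unit.

\smallskip
\emph{The remaining bad gaps.} We treat them as in Lemma~\ref{lem:chords}, with two exceptions. Any deleted edge in these exceptions has holes on both sides, and its ends are in $S$.

First, suppose the gap has type (c) and the subwalk of its channel contains a deleted edge. Walk along the channel from the gap to the first such edge. The corner just before that edge is non-convex. We charge the extra unit it receives, and add no rung.

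Second, suppose the gap has type (b) and its hole has a deleted edge. Walk from the gap in both directions to the first deleted edges. The two corners just before them are distinct, and the hole has at most one convex corner in $S$ outside the gap. So one of the two is non-convex, and we charge its extra unit.

No extra unit is charged twice, and each charge stays on the walk where it originates. The faces cut off by added edges, and the round holes with an uncharged gap of type (b), are not merged with any other face. Hence every face of $Y$ is a triangle of $B$ or has excess at most $1$.

\smallskip
\emph{The components of $Y$ are even.} It suffices to connect any two points $s,t$ with $|st|<1$. By induction on the distance, we may assume that the pair is clear. If $st\in B$, it is not broad and was not deleted. So let $st\notin B$.

We claim that $st$ meets no hole of the component of $B$ that contains $s$ and $t$. If it crosses an edge $cd$ with a hole on the left, then by Lemma~\ref{lem:plus} its end on that side lies inside $Q(c,d)$, contrary to Lemma~\ref{lem:square}. If it crosses no edge, it leaves $s$ through a corner of a hole. By Lemma~\ref{lem:base}, one of the two edges of this corner lies in the same quadrant as $t$. Since that edge and $st$ are both clear, $t$ lies inside the square of that edge, again a contradiction.

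So $st$ passes through a sequence of triangles and crosses no broad edge. Suppose one of these triangles has two broad edges $ab$ and $zb$. Then $st$ ends at $b$ and crosses $az$. But $a$ and $z$ lie in the same quadrant at $b$, so by \eqref{eq:broad} every point of $az$ has $L_1$ distance more than $3/2>\sqrt2$ from $b$. This contradicts $|st|<1$. Thus each of the triangles loses at most one edge, its vertices remain connected in $Y$, and so do $s$ and $t$.
\end{proof}

Algorithm~\ref{alg:main} puts these steps together. The set $S$ and the graph $Y$ appear only in the analysis.

\begin{algorithm}[h]
\caption{Approximate Bottleneck Non-crossing Matching}
\label{alg:main}
\begin{algorithmic}
\State Compute $\lambda$ by adding the edges of a minimum spanning tree in order of length, until all components are even.
\State Scale $P$, and extract $B$ from the $L_\infty$ Delaunay graph.
\State Traverse the holes of $B$, find their runs and pockets, and build $G'$.
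\State $M\leftarrow$ a perfect matching of $G'$.
\State Remove the crossings of $M$ as in Lemmas~\ref{lem:uncross} and~\ref{lem:uncross2}.
\State \Return $M$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:euclid}
Algorithm~\ref{alg:main} finds a non-crossing perfect matching $M$ with $bn(M)\le\frac52\lambda$ in $O(n^{3/2})$ time. In particular, it is a $5/2$-approximation algorithm for the Euclidean bottleneck non-crossing matching problem.
\end{theorem}
\begin{proof}
The matching exists by Lemma~\ref{lem:perfect2}. By Lemma~\ref{lem:uncross2}, the output is non-crossing and has the stated bottleneck.

The first two steps take $O(n\log n)$ time using Voronoi diagrams; for the $L_\infty$ diagram see \cite{lw}. Building $G'$ and removing the crossings take linear time. Since $G'$ has $O(n)$ edges, the algorithm of Micali and Vazirani \cite{mv} finds a perfect matching in $O(n^{3/2})$ time.
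\end{proof}

With the $L_\infty$ spanning tree, and $G$ in place of $G'$, the same algorithm finds the matching of Theorem~\ref{thm:max}. In both cases, everything apart from one maximum matching computation on a graph with $O(n)$ edges takes $O(n\log n)$ time.

\end{document}
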